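\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{{\cal L}}

\begin{document}

\begin{center}
{\Large\bf Nucleon Form Factors from 5D Skyrmions\\[4pt]
beyond the Instanton Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The form factors of holographic baryons are known numerically at particular
couplings, and analytically in the limit in which the soliton is a flat-space
instanton. We compute the next order of the small-size expansion. The first
correction to the instanton is a gradient diffeomorphism of the four-sphere,
so that the field equations reduce to one scalar equation. For hard-wall models
with any warp factor of non-zero slope at the wall, we obtain in closed form the
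next-to-leading mass, moment of inertia and electric, magnetic and axial form
factors. A parameter-free relation between $g_A$, $F_\pi$ and the magnetic
moments is uncorrected at this order if the $U(1)$ and $SU(2)$ couplings are
equal. For the Sakai--Sugimoto action we find the corrections of order
$\ln\lambda_H/\lambda_H$, where $\lambda_H$ is the 't~Hooft coupling.
\end{abstract}

\section{Introduction and Conclusions}

In holographic models of QCD the nucleon is a soliton of a warped 5D
Yang--Mills theory with a Chern--Simons (CS) term. Its size results from a
balance between the warping and the Coulomb repulsion induced by the CS term,
whose strength is measured by a parameter $\gamma$ \cite{PoW}. Panico and
Wulzer \cite{PW} quantized this soliton on a slice of AdS$_5$ and computed the
nucleon form factors by solving the field equations numerically at
$\gamma\simeq1.23$. They found agreement with the data at the $30\%$ level,
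except for a small axial coupling, $g_A=0.70$. Later work added the pion mass
\cite{DPW}, or treated the Sakai--Sugimoto model \cite{SS,BS,RSV} and V-QCD
\cite{JKNP}, again numerically.

Analytic results are of two kinds. At small $\gamma$ the soliton is replaced
by a self-dual instanton \cite{HSSY,HRYY}, which gives the form factors at
leading order \cite{HSS,KZ}. At large distance the fields can be expanded in
$1/r$, with coefficients that depend on $g_A$ and do not determine it
\cite{PW,CI,CSZ}. Deformations of the instanton have been studied with trial
fields: an $SO(4)$-symmetric profile, found numerically \cite{BS}, and a
deformation along a zero mode, which vanishes when the soliton sits at its
equilibrium position \cite{Im}. To our knowledge the actual first correction to
the instanton, and hence to the form factors, has not been computed.

We compute it here. The instanton is a homogeneous field on $S^4$ \cite{JR}. We
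show that it responds to the warping and to the Coulomb potential by moving
along a gradient vector field $\nabla f$, where $(\Delta+4)f$ is a known
function. Variations of the form $\iota_vF$ were used by Bourguignon and Lawson,
with conformal $v$, to study the stability of Yang--Mills fields \cite{BL}. The
point here is that they solve the inhomogeneous equation for an arbitrary source.
For the model of Ref.~\cite{PW}, with conformal length $L$, $M_0=8\pi^2M_5$ and
$\ep=(16\gamma^2/5)^{1/3}$, we find
\be
\begin{aligned}
M&=M_0\left(1+\tfrac34\ep+0.156\,\ep^2\right), &
g_A&=\tfrac23M_0L\,\ep^2\,(1-1.439\,\ep),\\
\mu_V&=\tfrac13M_NM_0L^2\ep^2\,(1-1.064\,\ep),\quad &
\mu_S&=\frac{N_cM_N}{12M_0}\Big(1-\frac{17-5\alpha^{-2}}{32}\,\ep\Big).
\end{aligned}
\ee
The last term of each bracket is new. The exact coefficients, for a general
warp factor and at non-zero momentum, are in eq.~(\ref{main}). That equation
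also contains the singlet axial form factor, which Ref.~\cite{PW} did not
compute.

Sect.~2 constructs the deformed instanton and gives its mass and moment of
inertia. In sect.~3 we match it to the boundary and derive the form factors,
using an identity between $\mu_V$ and the moment of inertia which is exact in
$\gamma$. Sect.~4 contains relations among observables, the extension to the
Sakai--Sugimoto action and a comparison with Ref.~\cite{PW}. The integrals are
evaluated in the appendix.

Our calculation is a matched asymptotic expansion at leading order in $1/N_c$.
As in the earlier analytic work, we assume that the soliton exists and can be
expanded around the instanton, and we estimate remainders by power counting.
The meson fit of Ref.~\cite{PW} corresponds to $\ep\simeq1.7$, where the
expansion is not controlled, so we do not improve the agreement with experiment
found there. The new terms do indicate why $g_A$ comes out far below its
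instanton value: the soliton is smaller than the instanton estimate, and it is
flattened in the fifth direction.

\section{The Deformed Instanton}

\subsection{The Model}

We glue the Left and Right fields of Ref.~\cite{PW} along the IR boundary into
one $U(2)$ field on $-L<y<L$, with $|y|=z_{\rm IR}-z$. The action is
\be
S=-\frac{M_5}4\int d^5x\,a\left(F^a_{MN}F^{aMN}+\alpha^2\widehat F_{MN}\widehat F^{MN}\right)
+\frac{N_c}{16\pi^2}\int\widehat A\wedge\Big(\frac12F^a\wedge F^a+\frac16\widehat F\wedge\widehat F\Big),
\ee
with Dirichlet conditions at $y=\pm L$. The chiral currents are the boundary
values of $M_5aF^a_{\mu y}$ and $\alpha^2M_5a\widehat F_{\mu y}$. We allow any
even warp factor of the form
\be
a=1+a_1|y|+a_2y^2+\dots\,,\qquad a_1>0\,,\qquad\kappa\equiv a_2/a_1^2\,.
\ee
For AdS$_5$, $a=L/(L-|y|)$, so that $a_1=1/L$ and $\kappa=1$. The CS term
defines the length $\ell=\gamma L=N_c/(16\pi^2M_5\alpha)$.

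From now on forms and Greek indices refer to the space $X_\mu=({\bf x},y)$, and
a dot contracts isospin indices. In the frame of a soliton which rotates with
angular velocity $k$ the fields are time independent, and the temporal $SU(2)$
component $\phi^a$ tends to $k^a$ at the boundary. We write the temporal and
spatial $U(1)$ fields as $\mp V/(\alpha\ell)$ and $\pm\ell c/\alpha$, according
to the orientation, and set $g=dc$. The Lagrangian divided by $M_5$ is
\be
\int d^4X\,\frac a2\Big(|D\phi|^2-|F|^2+\frac{|dV|^2}{\ell^2}-\ell^2|g|^2\Big)
+\int\Big(\ell^2\phi\cdot F\wedge g-\frac V2F^a\wedge F^a-\frac{\ell^2V}{2\alpha^2}g\wedge g\Big),
\label{lag}
\ee
where $|F|^2=\frac12F_{\mu\nu}\cdot F_{\mu\nu}$. In terms of the baryon density
$b\,d^4X=F^a\wedge F^a/16\pi^2$, the equations of motion to first order in $k$
are
\begin{align}
D(a*F+VF)&=0\,, & -\partial_\mu(a\,\partial_\mu V)&=8\pi^2\ell^2\,b\,,\label{stat}\\
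D_\mu(aD_\mu\phi)\,d^4X&=\ell^2F\wedge g\,, & d(a*g)&=d\big(\phi\cdot F-Vg/\alpha^2\big)\equiv J\,.\label{rot}
\end{align}
On the solution the Lagrangian equals $-M+\lambda k^2/2$. We use the standard
quantization \cite{ANW,PW}: $k=S/\lambda$, $M_\Delta-M_N=3/(2\lambda)$, and on
nucleon states the $SO(3)$ orientation matrix becomes $-\frac43I^aS^b$.

\subsection{The Static Solution at First Order}

At lowest order the soliton is an instanton of size $\rho$ at the origin. We
expand in $\ep=a_1\rho$ and, in the core, use units with $\rho=1$. Define
\be
\tau=\ln X\,,\qquad\sigma=\frac1{1+X^2}\,,\qquad T=1-2\sigma\,,\qquad
\theta^a=\frac{2\bar\eta^a_{\mu\nu}X_\nu\,dX_\mu}{X^2}\,,
\ee
where $\bar\eta$ is the anti-self-dual 't~Hooft symbol. The forms $\theta^a$
have norm $2$ on the unit $S^3$, and they obey
$d\theta^a=-\frac12\epsilon^{abc}\theta^b\wedge\theta^c$ and
$*d\theta^a=-2d\tau\wedge\theta^a$. The lowest-order fields are
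\be
A_0=\sigma\theta\,,\qquad F_0=\sigma(1-\sigma)(d\theta-2d\tau\wedge\theta)\,,\qquad
V_0=2\ell^2(\sigma+\sigma^2)\equiv\ep u\,.
\ee

We map $\mathbb R^4$ to the unit sphere with coordinates
$(n_\mu,T)=(2\sigma X_\mu,T)$. Infinity goes to the pole $N$ at $T=1$. The
instanton density $b_0$ becomes the uniform measure, whose averages we denote by
$\av{\dots}$, and $F_0$ is covariantly constant \cite{JR}. The symbols $\nabla$
and $\Delta$ will refer to the sphere.

Write $a+V=1+\ep w+O(\ep^2)$, with $w=|y|+u$, and $A=A_0+\ep\,\delta A$. By the
Bianchi identity, the first equation in (\ref{stat}) becomes
\be
2\nabla^\mu\delta F^-_{\mu\nu}+(\nabla^\mu w)F_{0\,\mu\nu}=0\,,
\label{lin}
\ee
where $\delta F^-$ is the anti-self-dual part. This equation is conformally
invariant, which allows us to write it on the sphere. We claim that it is solved
by
\be
\delta A_\nu=(\nabla^\mu f)\,F_{0\,\mu\nu}\,,\qquad(\Delta+4)f=-w\,.
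\label{key}
\ee
To see this, let $H_{\mu\nu}=\nabla_\mu\nabla_\nu f-\frac14g_{\mu\nu}\Delta f$,
with $g_{\mu\nu}$ the round metric. Since $\nabla F_0=0$,
\be
\delta F_{\mu\nu}=\tfrac12\Delta f\,F_{0\,\mu\nu}
+\big(H_\mu{}^\kappa F_{0\,\kappa\nu}-H_\nu{}^\kappa F_{0\,\kappa\mu}\big)\,.
\label{dF}
\ee
A traceless symmetric tensor maps self-dual forms to anti-self-dual ones, so the
bracket is $\delta F^-$. The commutator
$[\nabla_\mu,\nabla_\kappa]v_\nu=g_{\mu\nu}v_\kappa-g_{\kappa\nu}v_\mu$ gives
\be
\nabla^\mu H_{\mu\kappa}=\tfrac34\nabla_\kappa(\Delta+4)f\,,\qquad
(\nabla^\mu H_\nu{}^\kappa)F_{0\,\kappa\mu}=\tfrac14\big[\nabla^\mu(\Delta+4)f\big]F_{0\,\mu\nu}\,.
\ee
Hence $2\nabla^\mu\delta F^-_{\mu\nu}=[\nabla^\mu(\Delta+4)f]F_{0\,\mu\nu}$, which
proves the claim. Eq.~(\ref{dF}) also gives
\be
b=b_0\,(1+\ep\,\Delta f)\,.
\label{db}
\ee

We take $f$ to be bounded at $N$, so that $\delta A=O(X^{-2})$. Growing solutions
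would describe the field reflected from the region $X\sim L$. That field has
strength $\rho^2/L^4$, which is $O(\ep^4)$ in core units. Two solutions of
eq.~(\ref{lin}) with our fall-off differ by a finite-energy solution of the
homogeneous equation. For this difference an integration by parts gives
$\int|\delta F^-|^2=0$, so it is a gauge transformation or an instanton modulus.
Rotations and parity leave only the dilatation, which is $f\propto T$. Thus
eq.~(\ref{key}) gives the general solution.

The kernel of $\Delta+4$ is spanned by $n_\mu$ and $T$, and $w$ must be orthogonal
to it. The only non-trivial condition is
$\av{wT}=\frac18-\frac{2\ell^2}{5\ep}=0$, or
\be
\rho^3=\frac{16\,\ell^2}{5a_1}\,,\qquad
u=\frac58(\sigma+\sigma^2)=\frac12-\frac58T+\frac5{32}Z\,,\qquad Z\equiv T^2-\frac15\,.
\label{size}
\ee
This is the usual leading-order size, with the scaling $\rho\sim\gamma^{2/3}L$ of
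Ref.~\cite{PoW}. Note that $\Delta T=-4T$ and $\Delta Z=-10Z$.

\subsection{Mass and Size}

By eq.~(\ref{lag}), $M/M_0$ is the stationary value of
\be
\int d^4X\Big(\frac{a|F|^2}{16\pi^2}+Vb-a\,e_V\Big)\,,\qquad
e_V=\frac{|dV|^2}{16\pi^2\ell^2}\,.
\label{en}
\ee
The first-order term is $\ep\av{|y|+u/2}=3\ep/4$. There are three contributions
at order $\ep^2$. The term $a_2y^2$ gives $\kappa\av{y^2}=\kappa/2$. The warping
of the electric energy gives $-K$, where
\be
K=\frac1\ep\int d^4X\,|y|\,e_{V_0}
=\frac58\cdot\frac4{3\pi}\int_0^\infty\frac{dX}{X^2}(1-\sigma)^4(1+2\sigma)^2=\frac{55}{256}\,.
\ee
The deformation gives $\frac12\av{w\Delta f}$, since the stationary value of a
quadratic functional is half of its linear term. The appendix shows that
$\av{w\Delta f}=\frac38\ln2-\frac{3481}{6720}$. Therefore
\be
M=M_0\Big[1+\frac34\ep+c_M\ep^2+O(\ep^3\ln\ep)\Big]\,,\qquad
c_M=\frac\kappa2+\frac3{16}\ln2-\frac{12737}{26880}\,.
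\label{mass}
\ee

The dilatation mode does not affect $c_M$, but it does affect the form factors.
We can fix it without solving the second-order equations. Stationarity of
(\ref{en}) implies the exact relation
$\ell^2\partial M/\partial\ell^2=M_0\int a\,e_V$. Its right-hand side is the
Coulomb energy, which is $M_0$ times the stationary value of $\int(Vb-a\,e_V)$
with respect to $V$. Using $\ep^3\propto\ell^2$ we get
\be
\frac\ep4+\frac23c_M\ep^2=\frac\ep4+\ep^2\big(\av{u\Delta f}-K\big)\,.
\label{FH}
\ee
From eq.~(\ref{size}), $\av{u\Delta f}=\frac52\av{Tf}-\frac{25}{16}\av{Zf}$, and
from eq.~(\ref{key}), $\av{Zf}=\frac16\av{Zw}=\frac3{560}$. Hence
$5\av{Tf}=\frac{25}{56}+\frac43c_M$.

We will need the value $f_N$ of $f$ at the pole. On functions of $T$ one has
$\Delta=(1-T^2)\partial_T^2-4T\partial_T$, so that
\be
(\Delta+4)\frac1\sigma=\frac6\sigma-6\,\delta_N\,,\qquad
(\Delta+4)(T\ln\sigma)=\frac1\sigma-4-5T\,,
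\label{green}
\ee
where $\av{\delta_Nf}=f_N$. The function $G=\frac1{2\sigma}-3T\ln\sigma-3$ then
obeys $(\Delta+4)G=15T-3\delta_N$, which gives $f_N=5\av{Tf}+\frac13\av{Gw}$.
With $\av{Gw}=\frac34\ln2-\frac{97}{160}$ we obtain
\be
\zeta\equiv-2f_N=\frac{7811}{10080}-\ln2-\frac43\kappa\,.
\label{zeta}
\ee
For AdS$_5$, $c_M\simeq0.156$ and $\zeta\simeq-1.252$. Eqs.~(\ref{key}) and
(\ref{green}) also give
\be
\av f=-\tfrac14\av w=-\tfrac14\,,\qquad
\av{f/\sigma}=f_N-\tfrac16\av{w/\sigma}=f_N-\tfrac{21}{32}\,.
\label{fmom}
\ee

\subsection{The Rotating Soliton}

At lowest order eqs.~(\ref{rot}) are solved by \cite{HSS}
\be
\phi_0=(1-\sigma)\,k\,,\qquad c_0=\tfrac12\sigma(1-\sigma)\,k\cdot\theta\,.
\ee
We take $k$ to be a unit vector. The density $|D\phi_0|^2d^4X$ is isotropic, with
radial measure $12\pi^2(1-\sigma)^2d\sigma$, so that
$\lambda_0=4\pi^2M_5\rho^2=M_0\rho^2/2$.

The Lagrangian is stationary in $\phi$ and $c$, so the first correction to
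$\lambda$ can be evaluated on $\phi_0$ and $c_0$. In units of $\ep\lambda_0$, the
warp factor contributes
\be
\frac4{3\pi}\int_0^13(1-\sigma)^2X\,d\sigma=\frac54\,.
\label{l1}
\ee
The Abelian field contributes $\frac1{16}$, because
$\int\phi_0\cdot F_0\wedge g_0=\int|g_0|^2=\frac{4\pi^2}5$ and
$\ell^2=\frac5{16}\ep$. For the contribution of $\delta A$ we average over the
direction of $k$, on which $\lambda$ does not depend. The averaged functional is
$SO(4)$ invariant, so it only involves the mean $\bar f(T)$ of $f$ over $S^3$.
This part of $f$ changes the profile in $A=\Sigma(\tau)\theta$ by
$\delta\Sigma=-2\sigma(1-\sigma)\bar f'(T)$. The term
$8\Sigma^2(1-\sigma)^2/X^2$ in $|D\phi_0|^2$ then gives
\be
-\frac12\int_{-1}^1(1+T)^3\bar f'\,dT=-4f_N+2\av{f/\sigma-f}=\zeta-\frac{13}{16}\,.
\label{l2}
\ee
Adding the three terms,
\be
\lambda=\tfrac12M_0\rho^2\Big[1+\big(\zeta+\tfrac12\big)\ep+O(\ep^2\ln\ep)\Big]\,.
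\label{lambda}
\ee

\section{Nucleon Observables}

\subsection{Matching to the Boundary}

Consider static, transverse sources of momentum $q$. With the Breit-frame
definitions of Ref.~\cite{PW}, a nucleon has isoscalar and isovector charges
$G_E^S$ and $2I^aG_E^V$. Its couplings to magnetic fields ${\bf B}$ and to axial
sources ${\bf a}$ are
\be
\frac{G_M^S}{M_N}\,{\bf S}\cdot{\bf B}\,,\qquad
\frac{2G_M^V}{M_N}\,I^a\,{\bf S}\cdot{\bf B}^a\,,\qquad
2G_A\,I^a\,{\bf S}\cdot{\bf a}^a\,,\qquad
G_A^S\,{\bf S}\cdot\widehat{\bf a}\,.
\label{def}
\ee
At $q=0$ the first three form factors are $\mu_S$, $\mu_V$ and $g_A$. The last
coupling defines the singlet form factor, for the generator $\frac12{\bf1}$, so
that $G_A^S(0)=\Delta u+\Delta d$. The isoscalar current is $N_c/6$ times the
baryon current. Overall signs depend on the orientation conventions and are those
of the leading order.

Outside the core the fields $A$, $\phi-k$ and $c$ are $O(\rho^2)$. To this order
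they solve the linearized equations, with the exact warp factor and with point
sources at the origin \cite{HSS,BS}. By Green's identity, the coupling of the
boundary currents to a source equals the coupling of these point sources to its
bulk extension. Let ${\cal V}$ and ${\cal A}$ be the even and odd solutions of
$(a\psi')'=q^2a\psi$ with $\psi(L)=1$, and define
\be
P(q)={\cal V}(q,0)\,,\qquad R(q)=\partial_y{\cal A}(q,0)\,.
\ee
For AdS$_5$, $P=1/I_0(qL)$ and $R=q/I_1(qL)$.

This description has relative errors $O(\ep^2\ln\ep)$ at fixed $q$. Indeed, the
core is symmetric under $X_\mu\to-X_\mu$, so the next multipole carries two more
powers of $\rho$. The non-linear terms outside the core are also smaller by
$\rho^2/L^2$, and the overlap region can supply a logarithm. Their integrals
converge at large $r$ for all $q\geq0$, by the asymptotic expansion of
Ref.~\cite{PW}. The two-pion tail, which makes the isovector radii infinite, is
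one of these non-linear terms. What remains to be computed at order $\ep$ is the
strength of the point sources.

\subsection{The Isovector Dipoles}

The $X^{-3}$ term of the core field is, up to a gauge transformation,
\be
A^a_\nu=\frac{d^a_{\mu\nu}X_\mu}{2X^4}\,,\qquad
d^a_{ij}=-4\rho_V^2\,\epsilon_{aij}\,,\qquad d^a_{i4}=4\rho_A^2\,\delta_{ai}\,,
\ee
with $\rho_V=\rho_A=\rho$ at lowest order. Its source is
$-\pi^2M_5\,d_{\mu\nu}\partial_\mu\delta^4(X)$, which couples to an external field
as $\frac12\pi^2M_5\,d_{\mu\nu}\cdot F^{\rm ext}_{\mu\nu}(0)$. Quantizing the
orientation and comparing with eq.~(\ref{def}), we find
\be
G_M^V=\tfrac13M_NM_0\,\rho_V^2\,P\,,\qquad G_A=\tfrac13M_0\,\rho_A^2\,R\,.
\label{GV}
\ee

In the coordinates $Y_\mu=X_\mu/X^2$ the dipole field is
$\frac12d_{\mu\nu}Y_\mu dY_\nu$, so $d_{\mu\nu}$ is the constant part of the field
strength at $N$. Near $N$ we have $w=|Y_4|/Y^2+O(Y^2)$. Eq.~(\ref{key}) then
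implies
\be
f=f_N+f_1(Y)-\tfrac12f_N\,n_\mu n_\mu+h\,\big(n_4^2-\tfrac14n_\mu n_\mu\big)+O(Y^3)\,,
\label{pole}
\ee
where $f_1$ is even and homogeneous of degree one. It produces a term
$a_1\rho^2/X^2$ in $A$. This is the distortion of the dipole field by the warp
factor, and it is already contained in the outer solution. By eq.~(\ref{dF}), the
quadratic terms multiply $d_{ij}$ by $1+\ep(\zeta-h)$ and $d_{i4}$ by
$1+\ep(\zeta+h)$. The appendix gives $h=-\frac3{16}$, so that
\be
\rho_V^2=\rho^2\Big[1+\big(\zeta+\tfrac3{16}\big)\ep\Big]\,,\qquad
\rho_A^2=\rho^2\Big[1+\big(\zeta-\tfrac3{16}\big)\ep\Big]\,.
\label{rVA}
\ee

\subsection{The Isoscalar Dipoles}

The spatial baryon current is $J/8\pi^2$. Take $k$ along the third axis and define
\be
\Theta=\phi\cdot F-k\cdot dA\,.
\ee
The subtraction leaves $d\Theta=d(\phi\cdot F)$ and removes the linear tail. The
current therefore couples to an external Abelian field through the convergent
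integral
\be
\frac1{8\pi^2}\int F^{\rm ext}\wedge\big(\Theta-Vg/\alpha^2\big)\,.
\label{coup}
\ee
At lowest order
\be
\Theta_{12}=\frac{2\sigma^2}{X^2}\Big[1+(3-2\sigma)\Big(1-2\,\frac{X_1^2+X_2^2}{X^2}\Big)\Big]\,,
\label{Theta}
\ee
and $\Theta_{34}$ is the same with the first term in the square bracket reversed.
Accordingly we write
\be
\int\Theta_{12}=2\pi^2(1+\ep\,n_B)\,,\qquad\int\Theta_{34}=-2\pi^2(1+\ep\,n_E)\,.
\label{nBE}
\ee
From eq.~(\ref{Theta}) we also have
\be
\frac1{2\pi^2}\int|y|\,\Theta_{12}=\frac4{3\pi}\int_0^1X\Big(1+\frac{3-2\sigma}5\Big)d\sigma=1\,.
\label{yTheta}
\ee
The anti-self-dual part of $g_0$ is $-(1-\sigma)$ times that of $\Theta$, and its
self-dual part has zero angular mean. The term $-Vg/\alpha^2$ thus adds
$\alpha^{-2}\int_0^1(1-\sigma)u\,d\sigma=5/(32\alpha^2)$ to both $n_B$ and $n_E$
in eq.~(\ref{coup}).

We now find $n_B$ and $n_E$ without solving for the correction to $\phi$. Their
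mean measures the anti-self-dual part of $\Theta$. After averaging over $k$ this is
an $SO(4)$-invariant functional, so we may evaluate it on $A=\Sigma(\tau)\theta$
and $\phi=p(\tau)k$:
\be
1+\frac\ep2(n_B+n_E)=\int d\tau\,X^2\Big[(1-p)\,\partial_\tau\Sigma+2\Sigma-2p\,\Sigma(1-\Sigma)\Big]\,.
\ee
The variation with respect to $p$ vanishes on the instanton, because
$\partial_\tau\sigma=-2\sigma(1-\sigma)$. The variation with respect to $\Sigma$ is
$6\int(1-\sigma)^2\delta\Sigma\,d\tau$. Hence
\be
\frac{n_B+n_E}2=-\frac34\int_{-1}^1(1+T)^2\bar f'\,dT=-3f_N+\av{f/\sigma}=\zeta-\frac{21}{32}\,.
\label{mean}
\ee

A second relation follows from rotational symmetry. Let
$\xi=X_2\partial_1-X_1\partial_2$, and use the same letter for the dual one-form.
On the soliton this rotation is equivalent to an isospin rotation about $k$. As
usual for symmetric gauge fields \cite{FM}, $W=k-\iota_\xi A$ then obeys
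$DW=\iota_\xi F$. The static equation (\ref{stat}) implies
\be
D_\mu(aD_\mu W)\,d^4X=2aF_{12}\,d^4X+dV\wedge\xi\wedge F\,.
\ee
Both $W$ and $\phi$ tend to $k$ at the boundary. The flux of $M_5a\,k\cdot D\phi$
is $\lambda$. The flux of $M_5a\,k\cdot DW$ is the integral of the vector current
against $\xi$, which equals $3\mu_V/M_N$. Green's identity for $\phi$ and $W$
therefore gives, for any $\gamma$,
\be
\frac{3\mu_V}{M_N}-\lambda=M_5\int\Big[2a\,\Theta_{12}\,d^4X+dV\wedge\xi\wedge\phi\cdot F-\ell^2\,W\cdot F\wedge g\Big]\,.
\label{ward}
\ee
We have replaced $\phi\cdot F_{12}$ by $\Theta_{12}$, since their difference is a
total derivative in ${\bf x}$ and $a$ depends only on $y$.

The last two terms are $O(\ep)$ and can be evaluated on the lowest-order fields.
By $SO(4)$ symmetry only the anti-self-dual half of the rotation contributes, for
which $\xi=\frac14X^2k\cdot\theta$ and $W=\phi_0$. In units of $\ep\lambda_0$ the
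two terms give
\be
\int_0^1(1-\sigma)^3\,\frac{du}{d\sigma}\,d\sigma-\frac1{16}=\frac7{32}-\frac1{16}=\frac5{32}\,.
\ee
At lowest order eq.~(\ref{ward}) reads $2\lambda_0-\lambda_0=\lambda_0$. At first
order, eqs.~(\ref{lambda}), (\ref{rVA}) and (\ref{yTheta}) turn it into
\be
2\big(\zeta+\tfrac3{16}\big)-\big(\zeta+\tfrac12\big)=n_B+1+\tfrac5{32}\,.
\ee
Together with eq.~(\ref{mean}) this gives
\be
n_B=\zeta-\tfrac{41}{32}\,,\qquad n_E=\zeta-\tfrac1{32}\,.
\ee

The identity also provides a check. If $a$ is replaced in the core by its mean over
$S^3$, then $h=0$ and $n_B=n_E$. The explicit correction from $a$ drops out as
well, because $\phi_0\cdot F_0$ has zero angular mean. The identity then requires
$2\zeta-(\zeta+\frac12)=(\zeta-\frac{21}{32})+\frac5{32}$, which holds.

\subsection{The Form Factors}

A magnetic source in eq.~(\ref{coup}) selects $\Theta_{34}$. An axial source has
$F^{\rm ext}_{34}\propto R/a(y)$ in the core and selects $\Theta_{12}/a$. Since
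$k=S/\lambda$, the relative corrections to $G_M^S$ and $G_A^S$ are $\ep$ times
\be
n_E+\frac5{32\alpha^2}-\zeta-\frac12\qquad\text{and}\qquad
n_B-1+\frac5{32\alpha^2}-\zeta-\frac12\,.
\ee

The electric point sources are fixed by the conserved charges, so they have no
$O(\ep)$ correction. For $G_E^S$ we can find the first non-vanishing one. The
equation for $V$ gives exactly
$G_E^S=\frac{N_c}6\int b\,{\cal V}\,j_0(qr)\,d^4X$, with $r=|{\bf x}|$, and
\be
{\cal V}\,j_0(qr)=P\Big[1+\tfrac23q^2Q-\tfrac16a_1q^2|y|^3+O(X^4)\Big]\,,\qquad
Q\equiv y^2-\tfrac14X^2\,.
\ee
We have $\av Q=0$ and $\av{|y|^3}=1$. Using $\Delta f=-w-4f$ and
$(\Delta+4)(\sigma Q)=-2Q$,
\be
\av{Q\,\Delta f}=-\av{|y|\,Q\,(1+2\sigma)}=-\tfrac{15}{32}\,.
\ee
The sign shows that the baryon density is flattened along $y$, as observed
numerically in the Sakai--Sugimoto model \cite{RSV}.

Collecting all terms, we arrive at our main result:
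\be
\begin{aligned}
G_E^S&=\frac{N_c}6\,P(q)\Big[1-\frac{23}{48}\,\ep\,q^2\rho^2\Big], &
G_E^V&=\frac12\,P(q)\,,\\
G_M^S&=\frac{N_cM_N}{12M_0}\,P(q)\Big[1-\frac{17-5\alpha^{-2}}{32}\,\ep\Big],\quad &
G_M^V&=\frac{M_NM_0\rho^2}3\,P(q)\Big[1+\Big(\zeta+\frac3{16}\Big)\ep\Big],\\
G_A^S&=\frac{N_c}{4M_0}\,R(q)\Big[1-\frac{89-5\alpha^{-2}}{32}\,\ep\Big], &
G_A&=\frac{M_0\rho^2}3\,R(q)\Big[1+\Big(\zeta-\frac3{16}\Big)\ep\Big].
\end{aligned}
\label{main}
\ee
Here $\ep=a_1\rho$, and $\rho$ and $\zeta$ are given by eqs.~(\ref{size}) and
(\ref{zeta}). At fixed $q$ the relative errors are $O(\ep^4\ln\ep)$ for $G_E^S$ and
$O(\ep^2\ln\ep)$ for the others.

\section{Results}

\subsubsection*{Relations among Observables}

The pion decay constant is $F_\pi^2=2M_5/\int_0^Ldy/a$ \cite{PW}, so that
$R(0)=4\pi^2F_\pi^2/M_0$. Eliminating $\rho$ and $M_0$ from eq.~(\ref{main}), we
find
\be
g_A=\frac{48\pi^2F_\pi^2}{N_cM_N^2}\,\mu_S\,\mu_V
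\Big[1+\frac5{32}\big(1-\alpha^{-2}\big)\ep+O(\ep^2\ln\ep)\Big]\,.
\label{rel}
\ee
The leading term is implicit in the formulae of Ref.~\cite{HSS}. Large-$N_c$ QCD
requires $\alpha=1$ \cite{PoW}. For this value the first correction cancels for
every warp factor, although $g_A$, $\mu_S$ and $\mu_V$ are each corrected. With
$F_\pi=92$~MeV and the measured moments, the leading term is $1.56$, to be compared
with $g_A\simeq1.25$. With the numerical results of Ref.~\cite{PW} it is $0.58$, to
be compared with $0.70$.

A second relation follows from eq.~(\ref{lambda}):
\be
\frac{\mu_V\,(M_\Delta-M_N)}{M_N}=1-\frac5{16}\,\ep+O(\ep^2\ln\ep)\,.
\ee
This ratio is $1/2$ in the Skyrme model \cite{ANW} and $0.73$ in nature. The
correction moves the instanton value towards these numbers.

\subsubsection*{Smooth Warp Factors}

Suppose now that $\ln a=a_2y^2+\beta a_2^2y^4+\dots$, with $a_2>0$, and redefine
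$\ep=a_2\rho^2$. Then $w=y^2+u$, and $\av{wT}=0$ gives $\ell^2/\rho^2=5\ep/8$ and
$u=\frac54(\sigma+\sigma^2)$. By eq.~(\ref{green}) and
$(\Delta+4)(\sigma Q)=-2Q$, the solution of eq.~(\ref{key}) is elementary:
\be
f=\frac12\sigma Q-\frac14T\ln\sigma+\frac5{96}Z-\frac7{16}+C\,T\,.
\label{smooth}
\ee
The integrals of sects.~2 and 3 now grow logarithmically in the region
$\rho\ll X\ll L$. The core solution determines the coefficient of
$\LL=\ln(L/\rho)$. The accompanying constants depend on the whole geometry, and we
drop them.

Since $\av{y^4}=\frac32\LL$, the quartic term of $a$ contributes
$\frac32(\beta+\frac12)\LL$ to $c_M$. The deformation contributes
$-\frac12\av{w^2}=-\frac34\LL$, and the electric term is $K=\frac5{16}\LL$. Thus
$c_M=(\frac32\beta-\frac5{16})\LL$. Now $\ep^2\propto\ell^2$, and eq.~(\ref{FH}) is
replaced by $\av{u\Delta f}=c_M+K$. This gives $C=\frac32\beta\LL$.

At large $X$ the logarithm in eq.~(\ref{smooth}) is a dilatation with the slowly
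varying coefficient $\frac12\ln X$. At the matching scale it shifts $C$ to
$C+\frac12\LL$, while the anisotropic term has no logarithm. Hence $\rho_V^2$ and
$\rho_A^2$ have the same relative correction, $-(2C+\LL)\ep$.

The analogues of eqs.~(\ref{l1}) and (\ref{l2}) are $\frac32\LL$ and $-2C-2\LL$, so
the relative correction to $\lambda$ is $-(2C+\frac12\LL)\ep$. The analogues of
eqs.~(\ref{yTheta}) and (\ref{mean}) are $\LL$ and $-2C-\frac32\LL$. The identity
(\ref{ward}) then gives $n_B=-2C-\frac52\LL$ and $n_E=-2C-\frac12\LL$. Dividing each
quantity by its leading-order value, we obtain
\be
G_M^V,\,G_A:\ 1-(1+3\beta)\,\ep\LL\,,\qquad
\lambda:\ 1-\big(\tfrac12+3\beta\big)\ep\LL\,,\qquad
G_A^S:\ 1-3\,\ep\LL\,,
\ee
with errors $O(\ep)$. There is no logarithm in $G_M^S$, and therefore none in the
relation (\ref{rel}).

The Sakai--Sugimoto action, in units $M_{KK}=1$, has
$M_5=\lambda_HN_c/216\pi^3$, $\alpha=1$, $a=(1+z^2)^{1/3}$ and
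$dy=(1+z^2)^{-2/3}dz$. It follows that $a_2=\frac13$, $\beta=-\frac16$ and
$\ep=9\pi\sqrt{6/5}/\lambda_H$, while $\LL\simeq\frac12\ln\lambda_H$. The mass is
\be
M=N_c\bigg[\frac{\lambda_H}{27\pi}+\sqrt{\frac2{15}}
-\frac{81\pi}{80}\,\frac{\ln\lambda_H}{\lambda_H}+O\Big(\frac1{\lambda_H}\Big)\bigg]\,,
\ee
where the first two terms are those of Ref.~\cite{HSSY}. The classical values of
$g_A$ and $\mu_V$ in Ref.~\cite{HSS} are multiplied by
$1-\frac14\ep\ln\lambda_H$, and the singlet axial charge by
$1-\frac32\ep\ln\lambda_H$. The logarithm cancels in the $\Delta$--$N$ splitting.
These statements concern the Yang--Mills--CS action, without string corrections.

\subsubsection*{Comparison with the Numerical Solution}

The parameters of Ref.~\cite{PW} are $1/L=343$~MeV, $M_5L=0.0165$, $\alpha=0.94$
and $\gamma=1.23$. They give $M_0=447$~MeV and $\ep=1.69$. At this point the
truncated brackets for $g_A$ and $\mu_V$ are negative, so any comparison needs an
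extrapolation. In table~\ref{tab} we rewrite each bracket $1-x$, with $x>0$, as
$1/(1+x)$, which is equivalent to the order computed. The mass is taken directly
from eq.~(\ref{mass}).

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
 & Instanton & With the new term & Numerical \cite{PW}\\
\hline
$M$ (MeV) & 1014 & 1213 & 1130\\
$g_A$ & 2.49 & 0.72 & 0.70\\
$\mu_V$ & 4.09 & 1.46 & 1.79\\
$\mu_S$ & 0.63 & 0.40 & 0.34\\
\hline
\end{tabular}
\caption{The analytic formulae extrapolated to $\ep=1.69$, with no fitted
parameter. We use $M_N=1130$~MeV in the nuclear magneton.}
\label{tab}
\end{table}

The instanton values of the three couplings exceed the numerical ones by factors
between $1.9$ and $3.6$. The extrapolated values are within about $20\%$. This
agreement depends on the way the brackets are rewritten, and it does not extend to
every observable. In particular, eq.~(\ref{main}) gives
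$\av{r^2_{E,S}}=L^2(\frac32+\frac{46}5\gamma^2+\dots)$, where the correction has the
right sign but is far too large at $\gamma=1.23$. The signs and the ordering of the
corrections do not depend on the extrapolation. The axial coupling is reduced most,
then $\mu_V$, then $\mu_S$, and the numerical solution shows the same pattern.

\appendix

\section{Integrals on the Sphere}

\subsubsection*{Moments}

On $S^4$ the variable $\sigma$ has density $6\sigma(1-\sigma)$, and
$X^2=(1-\sigma)/\sigma$. The means of $|y|/X$ and $|y|^3/X^3$ over $S^3$ are
$4/3\pi$ and $8/15\pi$. The following moments are then Beta functions or their
derivatives:
\be
\begin{gathered}
\av{|y|}=\av{y^2}=\av u=\tfrac12\,,\qquad\av{|y|T}=\av{|y|T^2}=\tfrac18\,,\qquad
\av{T^2}=\tfrac15\,,\qquad\av{Z^2}=\tfrac8{175}\,,\\
\av{|y|/\sigma}=3\,,\qquad\av{u/\sigma}=\tfrac{15}{16}\,,\qquad
\av{X^3}=\tfrac{15\pi}8\,,\qquad\av{X^3\sigma}=\tfrac{15\pi}{64}\,,\\
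\av{G|y|}=\tfrac{13}{32}+\tfrac34\ln2\,,\qquad\av{Gu}=-\tfrac{81}{80}\,.
\end{gathered}
\ee

\subsubsection*{The Deformation Energy}

Write $w=w'+\frac12+\frac5{32}Z$, with $w'=|y|-\frac58T$. We need
$I=\av{w'(\Delta+4)^{-1}w'}$. Let $s=|n_4|$, so that $|y|=s/(1-T)$, and consider
\be
\begin{gathered}
\Phi=\frac s4\ln(1-T)+\Phi_1(s)+T\,\Phi_2(s)\,,\qquad
\Phi_2'=\frac{8+9s+3s^2}{24(1+s)^3}\,,\\
\Phi_1=\Big(\frac{\ln2}4-\frac5{24}\Big)s-\frac1{12}\Big[\frac1{1+s}+3s\ln(1+s)-3\Big]\,.
\end{gathered}
\ee
For $s>0$, the operator $\Delta+4$ maps the three terms of $\Phi$ to
$|y|-\frac54s$, $\frac54s$ and $-\frac58T$. Including the kink at the equator,
$(\Delta+4)\Phi=w'+\nu\,\delta(n_4)$, where
\be
\nu=2\,\partial_s\Phi\big|_{s=0}=\frac12\ln(2-2T)-\frac14+\frac23T
=-\sum_{m\geq3}\frac{U_{m-1}(T)}{m^2-1}\,.
\ee
The Chebyshev polynomials $U_{m-1}$ are orthonormal harmonics on the equatorial
$S^3$. The regular solution of $(\Delta+4)\psi=0$ on a hemisphere, with this
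angular dependence, has the profile
\be
(1-s)^{\frac{m-1}2}(1+s)^{-\frac{m+1}2}\,(m^2-1+3ms+3s^2)\,.
\ee
Its logarithmic derivative at $s=0$ is $-\Lambda_m$, with
$\Lambda_m=m(m^2-4)/(m^2-1)$. On the equator, the solution $\Psi$ of
$(\Delta+4)\Psi=\nu\,\delta(n_4)$ is therefore obtained by multiplying each
harmonic of $\nu$ by $-1/(2\Lambda_m)$.

We have $I=\av{w'(\Phi-\Psi)}$ and
$\av{w'\Psi}=\av{(\Phi-\Psi)\,\nu\,\delta(n_4)}$. On the equator $\Phi$ is linear in
$T$, and hence orthogonal to $\nu$. Since $\av{\delta(n_4)}=\frac34$,
\be
\av{w'\Psi}=\frac38\sum_{m\geq3}\frac1{(m-2)(m-1)m(m+1)(m+2)}=\frac1{256}\,.
\ee
The variable $s$ has density $\frac32(1-s^2)$. At fixed $s$, the means of
$1/(1-T)$ and $T^2$ are $2/(1+s)$ and $(1-s^2)/4$. The three terms of
$\av{w'\Phi}$ are, after an integration by parts in the last one,
\be
\begin{aligned}
\tfrac1{16}\av{(1+T)\ln(1-T)}-\tfrac5{32}\av{sT\ln(1-T)}
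&=\tfrac1{16}\big(\ln2-\tfrac{13}{12}\big)+\tfrac3{256}\,,\\
\int_0^13s(1-s)\,\Phi_1\,ds&=\tfrac1{16}\ln2+\tfrac1{64}\,,\\
\tfrac3{64}\int_0^1s(5-s)(1-s)^3\,\Phi_2'\,ds&=\tfrac{23}{960}-\tfrac1{32}\ln2\,.
\end{aligned}
\ee
Thus $I=\frac3{32}\ln2-\frac{13}{640}$. The source $w'$ contributes
$4I-\av{w'^2}$ to $\av{w\Delta f}$, with $\av{w'^2}=\frac{27}{64}$. The constant in
$w$ does not contribute. On harmonics of degree two $\Delta f=-\frac53w$, so the
term $\frac5{32}Z$ adds $-\frac53(\frac1{128}+\frac1{896})=-\frac5{336}$. In total
\be
\av{w\Delta f}=4I-\frac{27}{64}-\frac5{336}=\frac38\ln2-\frac{3481}{6720}\,.
\ee

\subsubsection*{The Anisotropy at the Pole}

Let $(n_4^2-\frac14n_\mu n_\mu)\,\psi(T)$ be the component of $f$ along the
normalized $S^3$ harmonic $4y^2/X^2-1$. The coefficient of this harmonic in $|y|$
is $4X/5\pi$, and eq.~(\ref{key}) becomes
\be
\big[(1-T^2)^4\psi'\big]'-6(1-T^2)^3\psi=-\frac{16}{5\pi}\,X\,(1-T^2)^2\,.
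\ee
The homogeneous solution which is regular at $T=-1$ is
\be
\psi_s=(1-T)^{-3}+\tfrac32(1-T)^{-2}+\tfrac32(1-T)^{-1}\,.
\ee
Multiply the equation by $\psi_s$, set $T=\cos\vartheta$ and integrate over
$\delta<\vartheta<\pi$. By eq.~(\ref{pole}),
$\psi={\rm const}/\vartheta+h+O(\vartheta)$ near $N$. The left-hand side is the
Wronskian $(1-T^2)^4(\psi_s\psi'-\psi\psi_s')$, which equals
${\rm const}/\delta-48h+O(\delta)$. Equating the finite parts gives
\be
h=\frac1{15\pi}\,{\rm f.p.}\!\int_0^\pi d\vartheta\,(1+T)^3
\Big[\frac1{1-T}+\frac32+\frac32(1-T)\Big]
=\frac1{15}\Big(-\frac{15}2+\frac{15}4+\frac{15}{16}\Big)=-\frac3{16}\,,
\ee
where we used that $\int_\delta^\pi d\vartheta/(1-T)=\cot(\delta/2)$ has no finite
part.

\end{document}
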